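\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}[section]
\newcommand{\FAS}{\textsc{MinFAS}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ov}{\overline}

\title{Large Matchings are the Only Obstacle to Approximating\\ the Constrained Feedback Arc Set Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which restrictions on the weights make the precedence constrained Minimum Feedback Arc Set problem approximable. We answer this for every class of weights that is closed under deleting vertices, rescaling vertices and taking limits. The answer depends on one number $\rho\in[1,\infty]$, which measures the asymmetry of the large matchings in the class. The problem can be approximated within $\max\{4,\rho\}+\eps$ in quasi-polynomial time, and it is Unique Games hard to approximate within any factor below $\rho$. In particular, weights that satisfy the $k$-gonal inequalities and weights of rank $k$ admit ratio $4+\eps$ for every fixed $k$. So does every such class on which covering the alternating cycles of bounded length is an exact formulation.
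\end{abstract}

\section{Introduction}

The \textsc{Minimum Feedback Arc Set} problem (\FAS) is the basic model for ordering items according to conflicting pairwise preferences. An instance is a set $V$ of $n$ vertices and a nonnegative matrix $w$ on $V\times V$ with zero diagonal. A linear order $\pi$ of $V$ costs
\[
w(\pi)=\sum_{u\text{ before }v\text{ in }\pi}w(u,v).
\]
In \emph{constrained} \FAS{} the input also contains a partial order $P$ on $V$, and we look for a cheapest linear extension of $P$.

For arbitrary weights, linear programming gives ratio $O(\log n\log\log n)$~\cite{Sey,ENSS}. Every constant ratio is NP-hard under the Unique Games Conjecture~\cite{GMR,Sve}. A proof of that conjecture has recently been announced~\cite{UGC}.

Some families of weights are much easier. Rank aggregation leads to weights with \emph{triangle inequalities}, $w(u,v)\le w(u,x)+w(x,v)$, or with \emph{probability constraints}, $w(u,v)+w(v,u)=1$. Both allow constant ratios~\cite{ACN}, also with precedence constraints~\cite{ZW}, and the second allows a PTAS in the unconstrained case~\cite{KS}. The scheduling problem $1|prec|\sum w_jC_j$ is constrained \FAS{} with weights of rank one, and it has a $2$-approximation algorithm~\cite{HSSW}.

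One explanation comes from the following covering relaxation, in which $c\ge2$ is fixed. The variable $\delta_{(u,v)}\in\{0,1\}$ says that $u$ precedes $v$, and its value on comparable pairs is dictated by $P$.
\begin{equation}\label{cover}
\min\sum_{u\ne v}\delta_{(u,v)}w(u,v)\qquad\text{s.t.}\qquad\sum_{i=1}^{\ell}\delta_{(x_i,y_i)}\ge1 .
\end{equation}
There is one constraint for each \emph{alternating cycle} of length $\ell\le c$, that is, each cyclic sequence of incomparable pairs $(x_i,y_i)$ with $(x_i,y_{i+1})\in P$. Thus \eqref{cover} is a vertex cover problem with hyperedges of size at most $c$. It is exact for the scheduling problem with $c=2$~\cite{CS,AM}, and Mastrolilli~\cite{Mas} proved it exact for triangle inequalities with $c=3$. He asked for a general framework containing both cases. He also conjectured that some $c=c(k)$ suffices under the \emph{$k$-gonal inequalities}
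\[
w(v_1,v_k)\le w(v_1,v_2)+\dots+w(v_{k-1},v_k),
\]
which would give an approximation ratio depending only on $k$.

\paragraph{New Results.}
We give such a framework for approximability. Call a class $\W$ of weight matrices \emph{closed} if it is preserved by
\begin{enumerate}
\item renaming and deleting vertices;
\item \emph{rescaling}, which replaces $w(u,v)$ by $z_uz_vw(u,v)$ for a positive vector $z$;
\item limits of matrices of a fixed size.
\end{enumerate}
Rescaling amounts to giving vertex $u$ multiplicity $z_u$.

For $1<\rho\le\infty$, the \emph{matching} $M_{k,\rho}$ is the matrix on the vertices $a_1,b_1,\dots,a_k,b_k$ with $w(b_i,a_i)=1$, $w(a_i,b_i)=1/\rho$ and all other entries zero. Define
\[
\rho(\W)=\sup\big(\{1\}\cup\{\rho: M_{k,\rho}\in\W\text{ for all }k\}\big).
\]

\begin{theorem}\label{th:main}
Consider constrained \FAS{} with weights in a closed class $\W$.
\begin{enumerate}
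\item[(i)] If $\rho(\W)<\infty$, then for every $\eps>0$ there is a deterministic quasi-polynomial time algorithm with ratio $\max\{4,\rho(\W)\}+\eps$.
\item[(ii)] Under the Unique Games Conjecture, every constant ratio in $[1,\rho(\W))$ is NP-hard.\footnote{Algorithms receive rational weights. The hard instances have weights $M_{k,\rho}$ for one fixed $\rho$, so they are specified by $k$ and $P$ even if $\rho$ is irrational.}
\end{enumerate}
\end{theorem}

Assume the Unique Games Conjecture, and assume that NP has no quasi-polynomial time algorithms. Then a closed class has a constant ratio in quasi-polynomial time if and only if $\rho(\W)$ is finite. The approximation threshold is exactly $\rho(\W)$ whenever $\rho(\W)\ge4$, and it is at most $4$ otherwise.

The algorithm needs only a local property of the given matrix. Throughout, $s(u,v)=w(u,v)+w(v,u)$. For $\rho\ge1$ and an integer $m\ge2$, say that $w$ is \emph{$(\rho,m)$-linked} if the following holds. Whenever $m$ disjoint pairs $\{a_i,b_i\}$ and a positive vector $z$ satisfy
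\[
w(b_i,a_i)>\rho\,w(a_i,b_i)\quad\text{and}\quad z_{a_i}z_{b_i}w(b_i,a_i)\ge1\qquad(i=1,\dots,m),
\]
there are vertices $u,v$ in two different pairs with $z_uz_vs(u,v)\ge1/m$.

\begin{theorem}\label{th:alg}
Given $m$, rationals $\rho\ge1$ and $\eps\in(0,1)$, and an instance of constrained \FAS{} with $(\rho,m)$-linked weights, one can compute a $(\max\{4,\rho\}+\eps)$-approximate solution in deterministic time $2^{(m\log n/\eps)^{O(1)}}$ times a polynomial in the input size.
\end{theorem}

Linkedness is easy to verify. Appendices~\ref{app:ex} and~\ref{app:vc} derive the following consequences.

\begin{corollary}\label{cor:ex}
For all fixed $k\ge3$ and $\eps>0$, constrained \FAS{} has a quasi-polynomial time $(4+\eps)$-approximation algorithm in each of these cases:
\begin{enumerate}
\item[(a)] $w$, or merely $s$, satisfies the $k$-gonal inequalities for distinct vertices;
\item[(b)] $w$ agrees off the diagonal with a real matrix of rank at most $k$;
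\item[(c)] $w$ is the adjacency matrix of a digraph of independence number at most $k$;
\item[(d)] $w$ is a sum of at most $k$ rescaled matrices of these kinds.
\end{enumerate}
The same is true for $k=(\log n)^{O(1)}$.
\end{corollary}

\begin{corollary}\label{cor:vc}
Suppose that for some $c$, relaxation~\eqref{cover} is exact for all weights in a closed class $\W$ and all partial orders. Then $\rho(\W)=1$. Hence ratio $4+\eps$ is attainable in quasi-polynomial time, however large $c$ is.
\end{corollary}

So the approximation ratio does not grow along the hierarchy proposed in~\cite{Mas}, if quasi-polynomial time is allowed. We know of no earlier ratio independent of $k$ for (a) or (b) within that time.

We do not obtain polynomial running time, and we do not decide the conjecture of~\cite{Mas} on the exactness of~\eqref{cover}. For triangle inequalities, probability constraints and rank one, the known algorithms remain better than ours. The constant $4$ may not be optimal. It cannot be lowered below $2$ if the variant of Unique Games studied by Bansal and Khot~\cite{BK} is hard, since their lower bound applies to rank one.

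The proof borrows three ideas. Linearizing a quadratic objective with a guessed sample comes from approximation schemes for dense problems~\cite{AKK,AFK}, and we use it in the form of~\cite{Alt,LMM}. Our peeling procedure is a version of the Kleitman--Winston algorithm~\cite{KW}. Correcting a fractional guess until it passes a test defined by the guess itself is the method of multicalibration and outcome indistinguishability~\cite{HKRR,DKRRY}. Sampling by itself gives only an additive error. For tournaments this was overcome in~\cite{KS}. Here the weights have no given scale, and the main work is to learn a rescaling under which the additive error is comparable to the optimum.

Section~\ref{sec:alg} proves Theorem~\ref{th:alg}, Section~\ref{sec:main} deduces Theorem~\ref{th:main}, and Section~\ref{sec:open} lists open questions.

\section{Proof of Theorem~\ref{th:alg}}\label{sec:alg}

The algorithm splits a vertex set $U$ into a left and a right part and recurses. It tries a list of splits, one of which imitates the first half $X$ of an optimal order of $U$. A split that merely costs a constant times as much as $X$ would lose a factor $\log n$ over the recursion. We therefore find a split whose cost is at most about four times what the optimum pays \emph{on the pairs that the split separates}. Each pair is separated once, so these charges do not accumulate. We first locate $X$ up to an error comparable to its own cost (Lemma~\ref{lem:locate}). We then compute a fractional guess for $X$ and round it near $1/2$ (Lemma~\ref{lem:split}).

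We may assume that the weights are integers and that $\eps\le1/10$. Define
\[
d(u,v)=\begin{cases}w(u,v)-w(v,u)&\text{if }w(u,v)>\rho\,w(v,u),\\0&\text{otherwise,}\end{cases}
\qquad w_0=\sum_{\{u,v\}}\min\{w(u,v),w(v,u)\}.
\]
Looking at each pair separately, every order $\sigma$ satisfies
\begin{equation}\label{eq:dw}
d(\sigma)+w_0\le w(\sigma)\le d(\sigma)+\rho\,w_0 .
\end{equation}

For a matrix $A$ write $A(p,q)=\sum_{u,v}A(u,v)p_uq_v$, identifying sets and single vertices with their indicator vectors. For a positive vector $\mu$ write $\|q\|_\mu=\sum_u\mu_u|q_u|$ and $\mu(E)=\sum_{u\in E}\mu_u$.

Fix $U\subseteq V$. Vectors are indexed by $U$, and $\ov E=U\setminus E$. An \emph{ideal} is a subset of $U$ that is closed under taking $P$-predecessors in $U$. A positive vector $\mu$ is an \emph{envelope} if $d(u,v)\le\mu_u\mu_v$ for all $u,v\in U$.

We need two preliminary facts. The first is the only place where linkedness is used. Given any positive $\mu$, call a pair $\{u,v\}$ \emph{heavy} if $\max\{d(u,v),d(v,u)\}\ge\mu_u\mu_v/256$, and put
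\[
\Gamma(u)=\{v\in U: s(u,v)\ge\mu_u\mu_v/(256m)\}.
\]

\begin{lemma}\label{lem:hub}
If $C\subseteq U$ contains a heavy pair, then for some $u\in C$ the set $\Gamma(u)$ meets at least a $1/(2m)$ fraction of the heavy pairs contained in $C$.
\end{lemma}
\begin{proof}
Take a maximal family of disjoint heavy pairs in $C$ such that $v\notin\Gamma(u)$ whenever $u,v$ lie in different pairs of the family. By linkedness with $z_u=16/\mu_u$, it has fewer than $m$ pairs. Let $Z$ be their union.

If a heavy pair contains some $u\in Z$, its other vertex is in $\Gamma(u)$. If a heavy pair in $C$ is disjoint from $Z$, it meets $\Gamma(u)$ for some $u\in Z$ by maximality. The lemma follows since $|Z|<2m$.
\end{proof}

A \emph{peeling} starts with $C=U$ and shrinks $C$ until it contains no heavy pair. Each step takes the first vertex $u$ that satisfies Lemma~\ref{lem:hub}. A \emph{short} step deletes only $u$. A \emph{long} step deletes a subset of $\Gamma(u)$ that meets at least a $1/(4m)$ fraction of the heavy pairs in $C$. There are fewer than $n^2$ heavy pairs, so there are at most
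\[
\kappa=\lceil 8m\ln n\rceil
\]
long steps. There are at most $n$ steps in all, so $O(\kappa\log n)$ bits specify which steps are long.

\begin{lemma}\label{lem:sample}
Suppose $0\le A(u,v)\le\mu_u\mu_v$ for all $u,v$. Let $\theta\in(0,1)$ and $N>0$, and let $\Delta\in\{-1,0,1\}^U$ satisfy $\|\Delta\|_\mu\le N$. From $A,\mu,N$ and $O(\theta^{-2}\log^2n)$ bits that depend on $\Delta$, one can compute a vector $g$ with $|g_u-(A\Delta)_u|\le\theta N\mu_u$ for all $u$.
\end{lemma}
\begin{proof}
Define a random vector $\zeta$ as follows. With probability $\mu_v|\Delta_v|/N$ it is $N\Delta_v/\mu_v$ times the $v$th unit vector. With the remaining probability it is zero. Then $(A\zeta)_u$ has mean $(A\Delta)_u$ and absolute value at most $N\mu_u$.

Let $g$ be the average of $\lceil2\theta^{-2}\ln(4n)\rceil$ independent copies of $A\zeta$. By Hoeffding's inequality, each coordinate violates the bound with probability at most $1/(2n)$. So some outcome works, and the bits list its vertices and signs.
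\end{proof}

Now fix an ideal $X$ of size $\lfloor|U|/2\rfloor$, with indicator vector $x$. We describe deterministic procedures that do not know $X$ but receive short \emph{hints} about it. In the end all hint strings will be tried. The first hint is a number $\tau$ with
\begin{equation}\label{eq:tau}
\max\{w(X,\ov X),1/n\}\le\tau\le2\max\{w(X,\ov X),1/n\}.
\end{equation}
It takes $O(\log n)$ bits, because $\tau$ can be chosen to be $1/n$ or $2^jw(u,v)$ with $0\le j\le\lceil2\log_2n\rceil$. Put
\[
\beta=2^{-29}/(m\kappa).
\]

\begin{lemma}\label{lem:locate}
With $(m\log n)^{O(1)}$ bits of hints, one can compute in polynomial time a set $Y\subseteq U$, an envelope $\mu$ and a number $N>0$ such that
\[
\mu(X\sd Y)\le4N,\qquad \beta N^2\le\tau,\qquad d(Y,\ov Y)\le20\tau .
\]
\end{lemma}
\begin{proof}
A \emph{state} is a triple $(Y,\mu,N)$ in which $\mu$ is an envelope and $\mu(X\sd Y)\le N$. We construct a state with $N^2\le2048mn^2\tau$. We then describe a round that finishes if $\beta N^2\le\tau$ and halves $N$ otherwise. Hence $O(\log(mn))$ rounds suffice.

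\paragraph{The First State.}
Let $\nu$ be an integer power of two with $512m\tau<\nu^2\le2048m\tau$. We peel with respect to the constant vector $\nu$. Every $v\in\Gamma(u)$ has $s(u,v)>2\tau$, so $\Gamma(u)$ is the union of
\[
\Gamma_1(u)=\{v\in\Gamma(u):w(u,v)>\tau\}\quad\text{and}\quad\Gamma_0(u)=\{v\in\Gamma(u):w(v,u)>\tau\}.
\]
Since $w(X,\ov X)\le\tau$, the equality $x_u=i$ implies $x_v=i$ for all $v\in\Gamma_i(u)$.

At each step, choose the smallest $i$ for which $\Gamma_i(u)$ meets at least a $1/(4m)$ fraction of the heavy pairs in $C$. If $x_u=i$, the hint calls for a long step that deletes $\Gamma_i(u)$. Otherwise the step is short, and $x_u=1-i$. In both cases we learn $x$ on the deleted vertices.

Let $Y$ consist of the deleted vertices that are in $X$. Then $X\sd Y$ lies in the final set $C$. Put $\mu_u=\nu$ on $C$, and $\mu_u=\nu+\nu^{-1}\max_{v,v'}w(v,v')$ elsewhere. This is an envelope because $C$ contains no heavy pair. So $(Y,\mu,n\nu)$ is a state.

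\paragraph{Improving the Set.}
Let $(Y,\mu,N)$ be a state, and let $y$ be the indicator vector of $Y$. Define
\[
\hat w(u,v)=\min\{w(u,v),\mu_u\mu_v\},\qquad A=\tfrac12(\hat w+\hat w^{T}),\qquad\psi(q)=\hat w(q,1-q).
\]
Then $d\le\hat w\le w$, and in particular $\psi(x)\le\tau$. Expanding around $y$ gives $\psi(q)=\ell(q)-A(q-y,q-y)$ for an explicit affine function $\ell$.

Apply Lemma~\ref{lem:sample} to $A$ and $\Delta=x-y$, with $\theta=\beta$, to get $g$. Let $q\in[0,1]^U$ minimize $\ell(q)$ subject to
\[
\|q-y\|_\mu\le N,\qquad |(A(q-y))_u-g_u|\le\beta N\mu_u\quad(u\in U).
\]
This is a linear program, and $x$ is feasible for it. So $\ell(q)\le\ell(x)$, and $|(A(q-x))_u|\le2\beta N\mu_u$ for all $u$. The vectors $q-x$ and $q+x-2y$ have $\mu$-norm at most $2N$. Therefore
\begin{align*}
|A(q-x,q-x)|&\le4\beta N^2,\\
|A(q-y,q-y)-A(x-y,x-y)|=|A(q+x-2y,q-x)|&\le4\beta N^2 .
\end{align*}
The second line gives $\psi(q)\le\tau+4\beta N^2$.

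Let $e^+$ and $e^-$ be the positive and negative parts of $q-x$, and let $e=e^++e^-$. Coordinatewise, $e^+\le\min\{q,1-x\}$ and $e^-\le\min\{x,1-q\}$. Hence $\hat w(e^+,e^-)\le\psi(q)$ and $\hat w(e^-,e^+)\le\psi(x)$. It follows that
\[
A(e,e)=A(q-x,q-x)+4A(e^+,e^-)\le4\beta N^2+2\psi(q)+2\psi(x)\le4\tau+12\beta N^2 .
\]
Put $Y'=\{u:q_u\ge1/2\}$ and $E=X\sd Y'$. Since $e\ge1/2$ on $E$,
\begin{equation}\label{eq:E}
\mu(E)\le4N,\qquad A(E,E)\le16\tau+48\beta N^2 .
\end{equation}
Also $d(Y',\ov{Y'})\le4\psi(q)\le4\tau+16\beta N^2$. If $\beta N^2\le\tau$, then $(Y',\mu,N)$ satisfies the lemma and we stop.

\paragraph{Improving the Envelope.}
Otherwise \eqref{eq:E} gives $A(E,E)\le64\beta N^2$. For $v\in\Gamma(u)$ we have $A(u,v)\ge\frac12\min\{s(u,v),\mu_u\mu_v\}\ge\mu_u\mu_v/(512m)$. Thus
\begin{equation}\label{eq:sparse}
\sum_{u\in E}\mu_u\,\mu(\Gamma(u)\cap E)\le2^{15}m\beta N^2=2^{-14}N^2/\kappa .
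\end{equation}
We peel with respect to $\mu$. The hint calls for a long step, which deletes $\Gamma(u)$, exactly when $\mu(\Gamma(u)\cap E)\le N/(128\kappa)$. The long steps remove $\mu$-weight at most $N/128$ from $E$. By~\eqref{eq:sparse}, the short steps also remove at most $N/128$. So the final set $C$ satisfies $\mu(E\setminus C)\le N/64$.

Let $\mu'=\mu/16$ on $C$ and $\mu'=16\mu$ outside $C$. The product $\mu'_u\mu'_v$ is smaller than $\mu_u\mu_v$ only when $u,v\in C$. It then equals $\mu_u\mu_v/256$, and the pair is not heavy. Hence $\mu'$ is an envelope. Finally,
\[
\mu'(E)\le\frac{4N}{16}+\frac{16N}{64}=\frac N2,
\]
so $(Y',\mu',N/2)$ is a state.
\end{proof}

The set $Y$ need not be an ideal, and its cost may be too high. The next lemma supplies the splits that the algorithm uses. We derive Theorem~\ref{th:alg} from it before giving its proof.

\begin{lemma}\label{lem:split}
Let $|U|>1/\eps$ and let $\eta\in(0,1)$ be rational. There is a list of $2^{(m\log n/\eta)^{O(1)}}$ ideals $L$, each with $|L|,|\ov L|\ge\eps|U|/2$, that has the following property. For every ideal $X$ of size $\lfloor|U|/2\rfloor$, some $L$ in the list satisfies
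\begin{equation}\label{eq:split}
(\tfrac12-\eps)^2\,d(L,\ov L)\le d(L\cap X,\ov L\cap\ov X)+2\eta\big(w(X,\ov X)+1/n\big).
\end{equation}
The list can be computed in time $2^{(m\log n/\eta)^{O(1)}}$ times a polynomial in the input size.
\end{lemma}

Let $\Lambda=(\frac12-\eps)^{-2}\le4+23\eps$ and $h(U)=(2/\eps)\ln|U|$. Choose $\eta=\Theta(\eps^2/\log n)$ with $2\Lambda\eta(h(V)+1)\le\eps$. We compute an order $\sigma_U$ of $U$ as follows. If $|U|\le1/\eps$, we minimize $d$ over all linear extensions. Otherwise, for each $L$ in the list we form $\sigma_L$ followed by $\sigma_{\ov L}$, and we keep the order of least $d$-cost. The result is a linear extension because each $L$ is an ideal. Both $h(L)$ and $h(\ov L)$ are at most $h(U)-1$. So the recursion has depth at most $h(V)$, and the running time is as claimed.

Let $\pi$ be an optimal solution and $\pi_U$ its restriction to $U$. We show by induction that
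\begin{equation}\label{eq:ind}
d(\sigma_U)\le\Lambda\,d(\pi_U)+2\Lambda\eta\Big(h(U)\,w(\pi_U)+\frac{|U|-1}{n}\Big).
\end{equation}
This is clear if $|U|\le1/\eps$. Otherwise, let $X$ consist of the first $\lfloor|U|/2\rfloor$ vertices of $\pi_U$, and take $L$ as in~\eqref{eq:split}. Since $X$ precedes $\ov X$ in $\pi_U$,
\[
d(\pi_L)+d(\pi_{\ov L})+d(L\cap X,\ov L\cap\ov X)\le d(\pi_U).
\]
Moreover $w(\pi_L)+w(\pi_{\ov L})\le w(\pi_U)$ and $w(X,\ov X)\le w(\pi_U)$. Now \eqref{eq:ind} follows from $d(\sigma_U)\le d(\sigma_L)+d(\sigma_{\ov L})+d(L,\ov L)$, using induction for the first two terms and \eqref{eq:split} for the third.

For $U=V$ we obtain $d(\sigma_V)\le\Lambda d(\pi)+\eps\max\{w(\pi),1\}$. If $w(\pi)=0$, then $w_0=0$ and the integer $d(\sigma_V)$ is zero, so $w(\sigma_V)=0$. Otherwise $w(\pi)\ge1$, and \eqref{eq:dw} gives
\[
w(\sigma_V)\le\Lambda d(\pi)+\rho\,w_0+\eps\,w(\pi)\le(\max\{4,\rho\}+24\eps)\,w(\pi).
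\]
Replacing $\eps$ by $\eps/24$ proves Theorem~\ref{th:alg}.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
We give a procedure that finds a suitable $L$ from $(m\log n/\eta)^{O(1)}$ bits of hints about $X$. To build the list, run it on every hint string. Discard the runs that fail, exceed the bounds proved below, or do not return an ideal of the required size.

Take $Y,\mu,N$ from Lemma~\ref{lem:locate}, let $y$ be the indicator vector of $Y$, and define
\[
\omega_u=d(u,\ov Y)+d(Y,u)+8N\mu_u,\qquad D=90\tau/\beta .
\]
We check that $\omega(X\sd Y)\le D$. Let $B=Y\setminus X$ and $B'=X\setminus Y$. Both $d(B,\ov Y)$ and $d(Y,B')$ are at most $d(Y,\ov Y)\le20\tau$. Further,
\begin{align*}
d(Y,B)&=d(Y\cap X,B)+d(B,B)\le\tau+\mu(B)^2,\\
d(B',\ov Y)&=d(B',\ov Y\cap\ov X)+d(B',B')\le\tau+\mu(B')^2 .
\end{align*}
As $\mu(B)+\mu(B')\le4N$, we get $\omega(X\sd Y)\le42\tau+48N^2\le D$.

Consequently $x$ lies in the polytope $K_0$ of all $p\in[0,1]^U$ with
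\[
p_u\ge p_v\ \text{ for }(u,v)\in P,\qquad\sum_up_u=\lfloor|U|/2\rfloor,\qquad\|p-y\|_\mu\le4N,\qquad\|p-y\|_\omega\le D .
\]
We construct polytopes $K_0\supseteq K_1\supseteq\cdots$ that all contain $x$. Iteration $j$ selects a point $p\in K_j$ by a rule given at the end. It then either outputs a rounding of $p$ or cuts $p$ off.

\paragraph{The Rounding.}
Sort $U$ by nonincreasing $p_u$, breaking ties by a fixed linear extension of $P$. Every prefix is an ideal. Let $i_1$ count the vertices with $p_u>\frac12+\eps$, and let $i_2$ count those with $p_u\ge\frac12-\eps$. The average of $p$ is between $\frac12-\frac\eps2$ and $\frac12$. Hence $i_2\ge\eps|U|/2$ and $i_1\le(1-\eps/2)|U|$.

Let $L$ be the prefix whose size is the integer in $[i_1,i_2]$ nearest to $\lfloor|U|/2\rfloor$. Then $|L|,|\ov L|\ge\eps|U|/2$. Also $p\ge\frac12-\eps$ on $L$, and $1-p\ge\frac12-\eps$ on $\ov L$. The function
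\[
f(q)=\sum_{u\in L,\ v\in\ov L}d(u,v)\,q_u(1-q_v)
\]
therefore satisfies $f(p)\ge(\frac12-\eps)^2d(L,\ov L)$ and $f(x)=d(L\cap X,\ov L\cap\ov X)$. If $f(p)\le f(x)+\eta\tau$, then \eqref{eq:split} follows from~\eqref{eq:tau}, and a hint tells us to output $L$.

\paragraph{A Separating Inequality.}
Suppose instead that $f(p)-f(x)>\eta\tau$. We have the identity $f(p)-f(x)=g\cdot(x-p)$, where
\[
g_u=-\sum_{v\in\ov L}d(u,v)(1-p_v)\quad(u\in L),\qquad g_v=\sum_{u\in L}d(u,v)\,x_u\quad(v\in\ov L).
\]
Both $p$ and $x$ are within $\mu$-distance $4N$ of $y$, and $\mu$ is an envelope. So
\[
|g_u|\le d(u,\ov Y)+d(Y,u)+4N\mu_u\qquad\text{for all }u\in U.
\]

The only part of $g$ that we do not know is $\sum_{u\in L}d(u,v)(x_u-y_u)$ for $v\in\ov L$. Estimate it by Lemma~\ref{lem:sample}, with $\theta=\eta\beta/256$ and with $4N$ in place of $N$. Then round each coordinate $u$ of the resulting estimate of $g$ to a multiple of $\theta N\mu_u$. This gives a vector $\hat g$ with $|\hat g_u-g_u|\le5\theta N\mu_u$. In particular $|\hat g_u|\le\omega_u$. Since $\|x-p\|_\mu\le8N$ and $\beta N^2\le\tau$,
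\[
\hat g\cdot(x-p)>\eta\tau-40\theta N^2\ge\tfrac34\eta\tau .
\]
Let $r$ be the largest multiple of $\eta\tau/4$ that is at most $\hat g\cdot p+\frac34\eta\tau$. Set $K_{j+1}=\{q\in K_j:\hat g\cdot q\ge r\}$. Because $\hat g$ and $r$ are rounded, the encoding length of the new constraint has a polynomial bound independent of $j$. We have $x\in K_{j+1}$, and every $q\in K_{j+1}$ satisfies
\begin{equation}\label{eq:far}
\|q-p\|_\omega\ge\hat g\cdot(q-p)\ge\eta\tau/2=\alpha D,\qquad\text{where }\alpha=\eta\beta/180 .
\end{equation}

\paragraph{The Number of Iterations.}
For $q\in K_0$ put
\[
\xi_u(q)=\omega_u|q_u-y_u|/D,\qquad\Phi(q)=\sum_u\xi_u(q)\ln\xi_u(q),
\]
with $0\ln0=0$. The map $\xi$ is affine on $K_0$ because $y$ is a $0/1$ vector. Since $\sum_u\xi_u\le1$, we have $-1-\ln n\le\Phi\le0$. The second derivative of $\sum_u\xi_u\ln\xi_u$ in a direction $t$ is $\sum_ut_u^2/\xi_u$. By Cauchy--Schwarz this is at least $(\sum_u|t_u|)^2$. Hence, for $p,q\in K_0$,
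\begin{equation}\label{eq:convex}
\Phi\Big(\frac{p+q}2\Big)\le\frac{\Phi(p)+\Phi(q)}2-\frac{\|p-q\|_\omega^2}{8D^2}.
\end{equation}

Let $\phi_j$ be the minimum of $\Phi$ on $K_j$. In iteration $j$ we select $p\in K_j$ with $\Phi(p)\le\phi_j+\alpha^2/8$. Such a point is found by linear programming, after replacing $\xi\ln\xi$ on $[0,1]$ by a convex piecewise linear function that is within $\alpha^2/(16n)$ of it.

For $q\in K_{j+1}$, the midpoint of $p$ and $q$ is in $K_j$. So \eqref{eq:far} and \eqref{eq:convex} give
\[
\phi_j\le\tfrac12\big(\phi_j+\alpha^2/8+\Phi(q)\big)-\alpha^2/8 .
\]
Thus $\phi_{j+1}\ge\phi_j+\alpha^2/8$. The procedure therefore outputs a set after adding at most $8(1+\ln n)/\alpha^2$ constraints. Each iteration uses $O(\theta^{-2}\log^2n)$ bits of hints, so the total is $(m\log n/\eta)^{O(1)}$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Part (i) follows from Theorem~\ref{th:alg} and the next lemma, applied with a rational $\rho$ slightly above $\rho(\W)$.

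\begin{lemma}
If $\W$ is closed and $\rho(\W)<\rho<\infty$, then there is an $m$ such that every matrix in $\W$ is $(\rho,m)$-linked.
\end{lemma}
\begin{proof}
Suppose not. For each $j\ge2$, take a matrix in $\W$ that is not $(\rho,j^2)$-linked, together with pairs $\{a_i,b_i\}$ and a vector $z$ that witness this. After decreasing $z$, we may assume $z_{a_i}z_{b_i}w(b_i,a_i)=1$ for all $i$. Rescale by $z$ and delete the other vertices. We obtain a matrix in $\W$ on $j^2$ pairs, with $w(b_i,a_i)=1$ and $w(a_i,b_i)\in[0,1/\rho]$. Its entries between different pairs are below $1/j^2$.

Keep $j$ pairs whose values $w(a_i,b_i)$ lie in an interval of length $1/j$. Along a subsequence of $j$, these intervals converge to a point $t\in[0,1/\rho]$. For a fixed $k$, keep $k$ of the pairs and pass to the limit. This shows $M_{k,1/t}\in\W$ for every $k$, where $1/0=\infty$. Hence $\rho(\W)\ge1/t\ge\rho$, a contradiction.
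\end{proof}

For part (ii) we use the following consequence of a theorem of Svensson~\cite[Theorem~1.1 of the arXiv version]{Sve}. Let $\mathrm{fvs}(H)$ be the least number of vertices whose removal makes the digraph $H$ acyclic. Under the Unique Games Conjecture, for every $\gamma>0$ it is NP-hard to distinguish $\mathrm{fvs}(H)\le\gamma|V(H)|$ from $\mathrm{fvs}(H)\ge(1-\gamma)|V(H)|$.

Let $1\le\alpha<\rho(\W)$, and choose $\rho>\alpha$ such that $M_{k,\rho}\in\W$ for all $k$. We apply the usual vertex splitting. Given $H$ on $\{1,\dots,k\}$, take the weights $M_{k,\rho}$, and require $b_i$ to precede $a_j$ for each arc $(i,j)$ of $H$. These relations form a partial order of height at most two.

In a linear extension, let $I$ be the set of indices $i$ with $a_i$ before $b_i$. An arc $(i,j)$ inside $I$ forces $a_i$ before $a_j$, so $I$ induces an acyclic subgraph. Conversely, every acyclic $I$ arises in this way. List first the $b_i$ with $i\notin I$, then the pairs $a_i,b_i$ with $i\in I$ in topological order, and then the remaining $a_i$. The optimum is therefore
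\[
k/\rho+(1-1/\rho)\,\mathrm{fvs}(H).
\]
It is at most $(1/\rho+\gamma)k$ in the first case and at least $(1-\gamma)k$ in the second. For small $\gamma$ the quotient of these bounds exceeds $\alpha$. \qed

\section{Future directions}\label{sec:open}

The most natural improvement concerns the running time. Our hints have polylogarithmic length, and they accumulate over a recursion of logarithmic depth.

\begin{hypothesis}
There is an absolute constant $\alpha$ such that, for every fixed $m$, constrained \FAS{} with $(1,m)$-linked weights has a polynomial time $\alpha$-approximation algorithm.
\end{hypothesis}

It also remains to find the best constant in place of $4$ in Theorem~\ref{th:main}. Finally, is \eqref{cover} exact on $(1,m)$-linked weights for some $c=c(m)$? That would contain the conjecture of~\cite{Mas} and give a partial converse to Corollary~\ref{cor:vc}.

{\small
\begin{thebibliography}{99}
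\bibitem{ACN} N. Ailon, M. Charikar and A. Newman. Aggregating inconsistent information: ranking and clustering. \emph{J. ACM} 55, 2008.
\bibitem{Alt} I. Alth\"ofer. On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra Appl.} 199, 1994.
\bibitem{AM} C. Amb\"uhl and M. Mastrolilli. Single machine precedence constrained scheduling is a vertex cover problem. \emph{Algorithmica} 53, 2009.
\bibitem{AFK} S. Arora, A. Frieze and H. Kaplan. A new rounding procedure for the assignment problem with applications to dense graph arrangement problems. \emph{Math. Program.} 92, 2002.
\bibitem{AKK} S. Arora, D. Karger and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{J. Comput. Syst. Sci.} 58, 1999.
\bibitem{BK} N. Bansal and S. Khot. Optimal long code test with one free bit. \emph{FOCS}, 2009.
\bibitem{CS} J. R. Correa and A. S. Schulz. Single-machine scheduling with precedence constraints. \emph{Math. Oper. Res.} 30, 2005.
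\bibitem{DKRRY} C. Dwork, M. P. Kim, O. Reingold, G. N. Rothblum and G. Yona. Outcome indistinguishability. \emph{STOC}, 2021.
\bibitem{ENSS} G. Even, J. Naor, B. Schieber and M. Sudan. Approximating minimum feedback sets and multicuts in directed graphs. \emph{Algorithmica} 20, 1998.
\bibitem{GMR} V. Guruswami, R. Manokaran and P. Raghavendra. Beating the random ordering is hard: inapproximability of maximum acyclic subgraph. \emph{FOCS}, 2008.
\bibitem{HSSW} L. A. Hall, A. S. Schulz, D. B. Shmoys and J. Wein. Scheduling to minimize average completion time: off-line and on-line approximation algorithms. \emph{Math. Oper. Res.} 22, 1997.
\bibitem{HKRR} \'U. H\'ebert-Johnson, M. P. Kim, O. Reingold and G. N. Rothblum. Multicalibration: calibration for the (computationally-identifiable) masses. \emph{ICML}, 2018.
\bibitem{KS} C. Kenyon-Mathieu and W. Schudy. How to rank with few errors. \emph{STOC}, 2007.
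\bibitem{KW} D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.
\bibitem{LMM} R. J. Lipton, E. Markakis and A. Mehta. Playing large games using simple strategies. \emph{EC}, 2003.
\bibitem{Mas} M. Mastrolilli. The feedback arc set problem with triangle inequality is a vertex cover problem. \emph{LATIN}, 2012. arXiv:1111.4299.
\bibitem{UGC} OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, September 2026.
\bibitem{Sey} P. D. Seymour. Packing directed circuits fractionally. \emph{Combinatorica} 15, 1995.
\bibitem{Sve} O. Svensson. Hardness of vertex deletion and project scheduling. \emph{Theory Comput.} 9, 2013. arXiv:1206.3408.
\bibitem{ZW} A. van Zuylen and D. P. Williamson. Deterministic pivoting algorithms for constrained ranking and clustering problems. \emph{Math. Oper. Res.} 34, 2009.
\end{thebibliography}}

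\appendix

\section{Examples of linked weights}\label{app:ex}

We prove Corollary~\ref{cor:ex} by checking the assumption of Theorem~\ref{th:alg} with $\rho=1$. For (a)--(c) take $m=k+1$. Suppose that $m$ disjoint pairs satisfy $z_{a_i}z_{b_i}w(b_i,a_i)\ge1$, while $z_uz_vs(u,v)<1/m$ for all $u,v$ in different pairs. We derive a contradiction from these two assumptions alone. Let $u_i$ be a vertex of the $i$th pair with the larger value of $z$.

\begin{itemize}
\item[(a)] If $w$ satisfies the $k$-gonal inequalities, so does $s$. Number the pairs so that $z_{u_m}$ is the smallest of the $z_{u_i}$, and consider the path $b_m,u_1,\dots,u_{k-2},a_m$. Consecutive vertices $u,v$ on it lie in different pairs and satisfy $z_uz_v\ge z_{a_m}z_{b_m}$. The $k$-gonal inequality gives $z_{a_m}z_{b_m}s(b_m,a_m)<(k-1)/m<1$, a contradiction.
\item[(b)] The $m\times m$ matrix with entries $z_{b_i}z_{a_j}w(b_i,a_j)$ is strictly diagonally dominant, so it has rank $k+1$. It involves only off-diagonal entries of $w$, a contradiction.
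\item[(c)] Since $w\le1$, every $z_{u_i}$ is at least $1$. Two of the $k+1$ vertices $u_i$ are adjacent, and they satisfy $z_{u_i}z_{u_j}s(u_i,u_j)\ge1$, a contradiction.
\end{itemize}

For (d) take $m=k(k+1)$. In each pair, some summand contributes at least $1/k$ to $z_{a_i}z_{b_i}w(b_i,a_i)$. One summand does so for at least $k+1$ pairs. Apply the argument above to this summand and the vector $\sqrt k\,z$, absorbing the summand's rescaling into the vector. It gives $u,v$ in different pairs with $k\,z_uz_vs(u,v)\ge1/(k+1)$, as required. \qed

\section{A consequence for formulation~\eqref{cover}}\label{app:vc}

We prove Corollary~\ref{cor:vc}. Suppose that $M_{c+1,\rho}\in\W$ for some $\rho>1$. Apply the construction of Section~\ref{sec:main} to a directed cycle $H$ of length $c+1$. The best linear extension costs $c/\rho+1$.

Now set $\delta_{(b_i,a_i)}=0$ for every $i$, and set $\delta=1$ on all other incomparable ordered pairs. A violated constraint of~\eqref{cover} would consist only of pairs $(b_i,a_i)$. It would give a closed walk of length at most $c$ in $H$, and there is none. So $\delta$ is feasible, and its cost $(c+1)/\rho$ is smaller than $c/\rho+1$. This contradicts exactness. Hence $\rho(\W)=1$, and Theorem~\ref{th:main} applies. \qed

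\end{document}
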